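# The Prime and Primitive Spectra of Algebras with Quantum Group Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study noetherian algebras on which $U_q(\mathfrak g)$ acts locally finitely, where $q$ is not a root of unity. Every $U_q(\mathfrak g)$-stable prime ideal is shown to be the core of at most $|W|^2$ torus-stable prime ideals, whose inclusions are governed by the Bruhat order on $W\times W$. No generators or relations are used. It follows that every quantum homogeneous space has finitely many torus-stable primes, all completely prime and forming a catenary poset. Such a space also satisfies the Dixmier–Moeglin equivalence and Tauvel's height formula.

## Introduction

Generic quantized coordinate rings tend to have only finitely many prime ideals stable under a natural torus $H$, and this finiteness controls their primitive ideals [2, 8]. It was proved for $\mathcal O_q(G)$ by Hodges and Levasseur in type $A$ [9] and by Joseph in general [11]. It was proved for a large class of iterated skew polynomial rings by Goodearl and Letzter [8], and for quantum flag varieties by Yakimov [21]. Horton [10] listed the $H$-primes of the multiparameter quantum symplectic and Euclidean spaces, and deduced the Dixmier–Moeglin equivalence, catenarity and the height formula. All of these arguments start from explicit commutation relations. Goodearl [6] asked for a common basis on which to treat such algebras.

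We show that quantum symmetry alone forces the finiteness. Let $A$ be any noetherian algebra on which $U=U_q(\mathfrak g)$ acts locally finitely, and call the largest $U$-stable ideal inside a prime its *core*. The $H$-primes with a given core $J$ are labelled by elements of $W\times W$, so there are at most $|W|^2$ of them. Their inclusions can be read from the Bruhat order, and they form a catenary poset (Theorem 3.6). They all have the Goldie rank of $J$, and the dimensions of their strata are computed from a single subspace attached to $J$. The Dixmier–Moeglin equivalence for $A$ reduces to a condition on its $U$-stable primes (Section 4). There is no such finiteness when $q=1$, since $\mathcal O(G)$ has infinitely many torus-stable primes with core $0$.

In the final section we apply this to all quantum homogeneous spaces, including the quantum symmetric spaces, and to quantum spherical varieties. To our knowledge, neither the finiteness nor the Dixmier–Moeglin equivalence was known for these classes.

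Our method is to treat each Chevalley generator separately as a skew derivation. We combine Cauchon's deletion of derivations [3] and a lemma of Goodearl and Letzter with a new lying over property. The resulting operators on $H$-primes are modelled on the monoid action of Richardson and Springer on Borel orbits [20]; see also Knop [13]. Spectra of algebras with an ordinary algebraic group action were stratified by Lorenz [17], building on work of Moeglin, Rentschler and Vonessen. Related factorizations of $U$-module algebras were given by Berenstein and Schmidt [1].

We prove catenarity only for $H$-primes with a common core, and we make no claim about normal separation. We also do not determine in general which elements of $W\times W$ occur as labels.

All algebras are unital algebras over a field $\mathbf k$ containing a nonzero element that is not a root of unity. The characteristic is arbitrary until Section 5.

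## 1. Root Operators

We begin with the operators to be studied and the basic facts that we need about them. Let $A$ be a noetherian algebra on which a torus $H=(\mathbf k^\times)^r$ acts rationally. Thus $A=\bigoplus_\mu A_\mu$ is graded by the character group $X$ of $H$, and the $H$-ideals are the graded ideals. For a prime noetherian graded algebra $B$, let $Q(B)$ be the localization of $B$ at its regular homogeneous elements.

**Observation 1.1.** The following facts are [2, II.2.9 and II.2.13].

(a) The $H$-prime ideals of $A$ are its prime $H$-ideals. If $P$ is prime, so is the largest $H$-ideal $(P:H)$ contained in $P$.

(b) For an $H$-prime $I$, the ring $Q_I=Q(A/I)$ exists and is $H$-simple. The stratum $\operatorname{spec}_IA=\{P\mid (P:H)=I\}$ is homeomorphic to $\operatorname{spec}Z(Q_I)$ by extension and contraction.

(c) $Z(Q_I)$ is a Laurent polynomial ring over the field $C_I=Z(Q_I)^H$, in homogeneous indeterminates with linearly independent weights.

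**Definition 1.2.** A *root operator* on $A$ is a locally nilpotent linear map $\delta$, together with elements $\sigma\in H$ and $\alpha\in X$, such that
$$\delta(ab)=\sigma(a)\delta(b)+\delta(a)b,\qquad \delta(A_\mu)\subseteq A_{\mu+\alpha},$$
and $\eta=\alpha(\sigma)$ is not a root of unity. Note that $\sigma\delta=\eta\delta\sigma$.

**Example 1.3.** Let $A=B[y;\tau,\partial]$, where $B$ is $H$-stable and $y$ is homogeneous. Suppose that $\tau$ is the restriction of some $h\in H$ whose eigenvalue on $y$ is not a root of unity. Then $\delta(B)=0$ and $\delta(y)=1$ define a root operator with $\sigma=h^{-1}$. For the last variable of Horton's algebras, $\eta=p_n^{-1}q_n$, so the condition on $\eta$ is part of her standing hypothesis.

**Example 1.4.** Let $\mathfrak g$ be a complex semisimple Lie algebra with simple roots $\alpha_i$ and Weyl group $W$. Let $U=U_q(\mathfrak g)$, where $q\in\mathbf k^\times$ is not a root of unity, with
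$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.$$
By a *$U$-algebra* we mean a noetherian $U$-module algebra which is a sum of finite dimensional modules of type 1. It is graded by the weight lattice $X$, and we take $H=\operatorname{Hom}(X,\mathbf k^\times)$.

For $\nu$ in the root lattice, let $q^\nu\in H$ be the map $\mu\mapsto q^{(\nu,\mu)}$, so that $K_i$ acts as $q^{\alpha_i}$. Then $E_i$ and $F_iK_i$ are root operators with $\sigma=q^{\alpha_i}$, and with $\alpha=\alpha_i$ and $\alpha=-\alpha_i$, respectively.

**Observation 1.5.** A root operator satisfies the Leibniz rule
$$\delta^n(ab)=\sum_{i=0}^n\binom ni_{\eta^{-1}}\sigma^{n-i}\delta^i(a)\,\delta^{n-i}(b),$$
and none of the Gaussian binomial coefficients is zero.

**Observation 1.6** (compare [10, Lemma 3.1]). Let $\sigma,\alpha,\eta$ be as above, let $B$ be an $X$-graded algebra, and give $t$ the weight $\alpha$. Then every $H$-ideal of $B[t^{\pm1};\sigma]$ is generated by its intersection with $B$.

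Indeed, if $\sum b_nt^n$ has weight $\mu$, then conjugation by $t$ multiplies $b_nt^n$ by $\mu(\sigma)\eta^{-n}$. These scalars are distinct, so an ideal containing the sum contains each term.

## 2. Raising $H$-prime Ideals

In this section we fix one root operator $\delta$. We will compare the $H$-primes of $A$ with those of
$$S=A[t;\sigma,\delta]\qquad\text{and}\qquad R=A[t^{\pm1};\sigma],$$
where $t$ has weight $\alpha$ in both rings.

**Definition 2.1.** For an $H$-ideal $I$ of $A$, set
$$D(I)=\{a\in A\mid \delta^n(a)\in I\text{ for all }n\ge0\}.$$
By Observation 1.5, this is the largest $\delta$-stable $H$-ideal contained in $I$.

**Lemma 2.2.** *If $I$ is $H$-prime, then so is $D(I)$.*

**Proof:** Let $B$ and $C$ be $H$-ideals not contained in $D(I)$. Choose $m$ and $n$ minimal with $\delta^m(B)\not\subseteq I$ and $\delta^n(C)\not\subseteq I$. By Observation 1.5 and minimality, $\delta^m(B)+I$ and $\delta^n(C)+I$ are $H$-ideals, and
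$$\delta^{m+n}(bc)\equiv\binom{m+n}m_{\eta^{-1}}\sigma^n\delta^m(b)\,\delta^n(c)\pmod I$$
for $b\in B$ and $c\in C$. Since $I$ is prime, $\delta^{m+n}(BC)\not\subseteq I$. Hence $BC\not\subseteq D(I)$. $\blacksquare$

The map in the next lemma is the inverse of Cauchon's deleting derivation map [3].

**Lemma 2.3.** *Set $c_n=\eta^{-n(n-1)/2}\prod_{j=1}^n(\eta^j-1)^{-1}$.*

(a) *There is an injective graded homomorphism $\psi:S\to R$ with*
$$\psi(t)=t,\qquad \psi(a)=\sum_{n\ge0}c_n\,\delta^n\sigma^{-n}(a)\,t^{-n}\quad(a\in A).$$
*It identifies $R$ with the localization of $S$ at the powers of $t$.*

(b) *The rule $I\mapsto\widehat I=\psi^{-1}(IR)$ is an isomorphism of posets from the $H$-primes of $A$ onto the $H$-primes of $S$ that contain no power of $t$.*

(c) *We have $\widehat I\cap A=D(I)$. Further, $\widehat I=IS$ if $I$ is $\delta$-stable.*

**Proof:** (a) The equation $\psi(ab)=\psi(a)\psi(b)$ follows from Observation 1.5 and the identity
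$$c_{i+j}\binom{i+j}i_{\eta^{-1}}\eta^{ij}=c_ic_j\eta^{-ij}.$$
The equation $t\psi(a)=\psi(\sigma a)t+\psi(\delta a)$ follows from $c_n(\eta^n-1)=c_{n-1}\eta^{1-n}$. Thus $\psi$ is a homomorphism. It is injective because $\psi(at^m)$ has leading term $at^m$.

Induction on the least $n$ with $\delta^n(a)=0$ shows that each coefficient $a$ of $R$ lies in both $\psi(S)t^{-m}$ and $t^{-m}\psi(S)$ for large $m$. The same is then true of every element of $R$.

(b) By Observation 1.6, the $H$-primes of $R$ are the ideals $IR$. Since $S$ is noetherian, contraction identifies them with the $H$-primes of $S$ disjoint from the powers of $t$.

(c) The first statement holds because every $c_n$ is nonzero. For the second, apply the injectivity in (a) to $A/I$. $\blacksquare$

We say that an $H$-ideal $N$ of $S$ *lies over* $N\cap A$. The next lemma is essentially due to Goodearl and Letzter [8]; see also [2, Chapter II.5]. We give the proof because we need this precise form.

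**Lemma 2.4.** *Let $J$ be a $\delta$-stable $H$-prime of $A$, and suppose that some $H$-ideal other than $JS$ lies over $J$. Then there is a largest $H$-ideal $J^\sharp$ lying over $J$. It is the only $H$-prime over $J$ other than $JS$, and $Q(S/J^\sharp)=Q_J$.*

**Proof:** We may assume that $J=0$. Write $Q=Q_0$. By [5, Lemmas 1.3 and 1.4], $\sigma$ and $\delta$ extend to $Q$, and $S'=Q[t;\sigma,\delta]$ is a localization of $S$. Nonzero $H$-ideals over $0$ extend to nonzero proper $H$-ideals of $S'$.

Take such an ideal of $S'$, and let $n$ be the least degree of its nonzero elements. Since $Q$ is $H$-simple, $n\ge1$ and the ideal contains a homogeneous element $f=t^n+ct^{n-1}+\cdots$. Minimality gives $fa=\sigma^n(a)f$ for all $a\in Q$. Comparing coefficients of $t^{n-1}$ and writing $b=\sigma^{n-1}(a)$, we obtain
$$(1+\eta+\dots+\eta^{n-1})\,\delta(b)=\sigma(b)c-cb.$$
Hence $\delta(b)=db-\sigma(b)d$ for some $d\in Q_\alpha$. With $y=t-d$, we have $S'=Q[y;\sigma]$.

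By Observation 1.6, every nonzero $H$-ideal of $S'$ contains a power of the normal element $y$. Also, $S'/S'y=Q$ is $H$-simple. Therefore $S'y$ contains every proper $H$-ideal of $S'$ and is its only nonzero $H$-prime. Set $J^\sharp=S\cap S'y$. The last assertion follows from $A\subseteq S/J^\sharp\subseteq Q$. $\blacksquare$

Our results on inclusions rest on the following lying over property.

**Lemma 2.5.** *Let $J$ be a $\delta$-stable $H$-prime of $A$, and let $N$ be an $H$-ideal of $S$ with $N\cap A\subseteq J$. Then $N+JS$ lies over $J$.*

**Proof:** Suppose not. Then $N$ contains a homogeneous element $f=a_0+a_1t+\dots+a_nt^n$ with $a_0\notin J$ and $a_1,\dots,a_n\in J$. Choose $f$ with $n$ minimal, and let $\mu$ be its weight. Since $N\cap A\subseteq J$, we have $n\ge1$.

Define homogeneous elements of $N$ by $f_0=f$ and
$$f_{k+1}=tf_k-\mu(\sigma)\eta^{k-n}f_kt\qquad(0\le k<n).$$
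The coefficient of $t^n$ in $f_k$ has weight $\mu+(k-n)\alpha$, so the terms in $t^{n+1}$ cancel at each step. Thus every $f_k$ has degree at most $n$. Modulo $JS$, however, $f_k$ has degree $k$ and leading coefficient
$$\prod_{j=0}^{k-1}\mu(\sigma)(1-\eta^{j-n})\cdot a_0,$$
which is nonzero modulo $J$ for $k\le n$. Consequently, $f_n$ has degree $n$ and its leading coefficient $b$ lies outside $J$.

Since $J$ is prime, $a_0eb\notin J$ for some homogeneous $e\in A$. Let $\lambda$ be the scalar with $\sigma^n(eb)=\lambda eb$. Then
$$feb-\lambda a_nef_n$$
is a homogeneous element of $N$ of degree less than $n$. As $a_n\in J$, it is congruent to $a_0eb$ modulo $JS$. This contradicts the minimality of $n$. $\blacksquare$

For $H$-primes $I$ and $M$, write $I\lessdot M$ if $I\subsetneq M$ and no $H$-prime lies strictly between them.

**Theorem 2.6.** *Let $I$ and $M$ be $H$-primes of $A$, where $M$ is not $\delta$-stable.*

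(a) *$I\subseteq M$ if and only if $D(I)\subseteq D(M)$.*

(b) *If $D(I)=D(M)$, then $I=M$ or $I=D(M)$. In particular, $D(M)\lessdot M$.*

(c) *If $I\lessdot M$, then either $I=D(M)$, or $I$ is not $\delta$-stable and $D(I)\lessdot D(M)$.*

(d) *$Q_{D(M)}$ is $H$-equivariantly isomorphic to $Q(Q_M[t^{\pm1};\sigma])$.*

**Proof:** Set $J=D(M)$. By Lemma 2.3, $\widehat M$ lies over $J$ and differs from $\widehat J=JS$. Hence $\widehat M=J^\sharp$.

(a) One implication is clear. If $D(I)\subseteq J$, then $\widehat I+JS$ lies over $J$ by Lemma 2.5. Therefore $\widehat I\subseteq J^\sharp=\widehat M$, and so $I\subseteq M$.

(b) If $I$ is $\delta$-stable, then $I=J$. Otherwise (a) applies in both directions, giving $I=M$. For the last statement, note that $D$ sends every $H$-prime between $J$ and $M$ to $J$.

(c) Assume that $I\ne J$. Then $I\not\subseteq J$, so $I$ is not $\delta$-stable, and $D(I)\subsetneq J$ by (b). Suppose that $Y$ is an $H$-prime with $D(I)\subsetneq Y\subsetneq J$. Note that $I\not\subseteq Y$ and $D(I)\subseteq D(Y)$. By (a), $Y$ must be $\delta$-stable.

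By Lemma 2.5, $\widehat I+YS$ lies over $Y$. It differs from $YS=\widehat Y$ because $I\not\subseteq Y$. Thus $Y^\sharp$ exists and contains $\widehat I$. By Lemma 2.5 again, $Y^\sharp+JS$ lies over $J$, so that
$$\widehat I\subseteq Y^\sharp\subseteq\widehat M.$$
In particular, $Y^\sharp$ contains no power of $t$. Hence $Y^\sharp=\widehat{Y'}$ for an $H$-prime $Y'$ with $I\subseteq Y'\subseteq M$ and $D(Y')=Y$. The last equation shows that $Y'$ is neither $I$ nor $M$, a contradiction.

(d) The ring $R/MR=(A/M)[t^{\pm1};\sigma]$ is a localization of $S/\widehat M$, and $Q(S/\widehat M)=Q_J$ by Lemma 2.4. $\blacksquare$

## 3. $H$-prime Ideals and the Weyl Group

We now fix a finite family $(\delta_s)_{s\in\Sigma}$ of root operators, with corresponding maps $D_s$. No relations among the $\delta_s$ are assumed at first.

**Definition 3.1.** An $H$-ideal is *invariant* if it is stable under every $\delta_s$. The *core* of an ideal is the largest invariant ideal that it contains. For an invariant prime $J$, let $\mathcal F_J$ be the set of $H$-primes with core $J$.

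A *path* from an $H$-prime $I$ is a sequence $(s_1,\dots,s_m)$ in $\Sigma$ such that
$$I\supsetneq D_{s_1}(I)\supsetneq\dots\supsetneq D_{s_m}\cdots D_{s_1}(I)$$
and the last ideal is invariant. That ideal is then the core of $I$, and it is prime by Lemma 2.2.

**Theorem 3.2.** *Let $(s_1,\dots,s_m)$ be a path from $I$, and let $J$ be the core of $I$.*

(a) *$I$ is determined by $J$ and the path.*

(b) *An $H$-prime $I'$ is contained in $I$ if and only if $D_{s_m}\cdots D_{s_1}(I')\subseteq J$.*

(c) *Every saturated chain of $H$-primes from $J$ to $I$ has length $m$. In particular, every path from $I$ has length $m$.*

**Proof:** Parts (a) and (b) follow by applying Theorem 2.6(b) and 2.6(a), respectively, at each step of the path.

For (c), we show by induction on $m$ that every $I'$ with $J\subseteq I'\lessdot I$ has a path of length $m-1$. There is no such $I'$ when $m=0$. Let $m>0$ and $s=s_1$. The claim is clear if $I'=D_s(I)$. Otherwise, Theorem 2.6(c) gives $D_s(I')\ne I'$ and $J\subseteq D_s(I')\lessdot D_s(I)$. By induction, $D_s(I')$ has a path of length $m-2$, and placing $s$ in front of it gives the required path.

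By the ascending chain condition, every $H$-prime properly contained in $I$ lies in some $I'\lessdot I$. Repeating the claim therefore shows that each saturated chain reaches $J$ after exactly $m$ steps. Finally, a path yields a saturated chain by Theorem 2.6(b). $\blacksquare$

We call $m$ the *rank* of $I$ and denote it by $\operatorname{rk}I$.

**Corollary 3.3.** *Suppose that $A$ has finite classical Krull dimension $d$. Then every $H$-prime has a path, and $|\mathcal F_J|\le\sum_{m\le d}|\Sigma|^m$ for each invariant prime $J$.*

**Proof:** Starting from $I$, apply any $D_s$ that changes the ideal, for as long as possible. This stops after at most $d$ steps. The bound follows from Theorem 3.2(a). $\blacksquare$

For a $U$-algebra, we always use the family of root operators from Example 1.4, so that the invariant ideals are the $U$-stable ideals. We identify $\Sigma$ with the set of simple reflections of $\mathbf W=W\times W$, by matching $E_i$ with $(s_i,1)$ and $F_iK_i$ with $(1,s_i)$.

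**Lemma 3.4.** *For a $U$-algebra, the maps $D_s$ are idempotent and satisfy the braid relations of $\mathbf W$.*

**Proof:** Idempotence is clear. A homogeneous element $a$ lies in $D_{s_m}\cdots D_{s_1}(I)$ if and only if
$$\delta_{s_1}^{n_1}\cdots\delta_{s_m}^{n_m}(a)\in I\qquad\text{for all }n_1,\dots,n_m\ge0.$$
The factors $K_i$ act on homogeneous elements by nonzero scalars and may be ignored. The elements $E_i^kF_j^l(a)$ and the elements $F_j^lE_i^k(a)$ span the same subspace. Hence the maps belonging to different factors of $\mathbf W$ commute.

Next, let $i\ne j$, and let $s_{i_1}\cdots s_{i_m}$ be either reduced word for the longest element of $\langle s_i,s_j\rangle$. The monomials $E_{i_1}^{n_1}\cdots E_{i_m}^{n_m}$ span the subalgebra generated by $E_i$ and $E_j$; see [12, §3.2] and [16, §10]. This holds for our $\mathbf k$ and $q$, since the corresponding monomials in divided powers span the integral form over $\mathbb Z[q^{\pm1}]$. Thus both words give the same map. The argument for $F_i$ and $F_j$ is identical. $\blacksquare$

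Consequently, $D_w=D_{s_m}\cdots D_{s_1}$ is well defined for $w\in\mathbf W$ with reduced word $s_m\cdots s_1$. A product of $m$ maps $D_s$ along a word that is not reduced equals some $D_w$ with $\ell(w)<m$.

Let $\mathbf w_0$ be the longest element of $\mathbf W$. Then $D_sD_{\mathbf w_0}=D_{\mathbf w_0}$ for all $s$, so $D_{\mathbf w_0}(I)$ is the core of $I$. Omitting the steps that do not change the ideal, we see that every $H$-prime has a path.

**Definition 3.5.** A *label* of $I\in\mathcal F_J$ is an element $w\in\mathbf W$ with $D_w(I)=J$ and $\ell(w)=\operatorname{rk}I$.

**Theorem 3.6.** *Let $A$ be a $U$-algebra and $J$ a $U$-stable prime ideal.*

(a) *Every member of $\mathcal F_J$ has a label, and distinct members have no label in common. Hence $|\mathcal F_J|\le|W|^2$.*

(b) *Let $I,I'\in\mathcal F_J$, and let $w$ be a label of $I$. Then $I'\subseteq I$ if and only if $I'$ has a label $v$ with $v\le w$ in the Bruhat order.*

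(c) *If $I'\subseteq I$ in $\mathcal F_J$, then every saturated chain of $H$-primes from $I'$ to $I$ has length $\operatorname{rk}I-\operatorname{rk}I'$.*

**Proof:** All paths from $I$ have the same length. Hence a path, read from right to left, is a reduced word for a label, since otherwise it could be shortened. For the same reason, every reduced word for a label gives a path. Now (a) follows from Theorem 3.2(a).

By Theorem 3.2(b), $I'\subseteq I$ if and only if $D_w(I')=J$. If this equation holds, then omitting the idle steps from a reduced word for $w$ leaves a path from $I'$, and so a label $v\le w$. Conversely, a label $v\le w$ gives $J\subseteq D_w(I')\subseteq D_v(I')=J$. This proves (b).

For (c), extend the given chain by a path from $I'$ and apply Theorem 3.2(c). $\blacksquare$

## 4. Primitive Ideals and Heights

Here we pass from $H$-primes to arbitrary primes. We assume either that $A$ is a $U$-algebra or that $A$ has finite classical Krull dimension. In both cases, every $H$-prime has a path and every set $\mathcal F_J$ is finite.

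**Theorem 4.1.** *Let $P$ be a prime ideal of $A$ with core $J$, and let $I=(P:H)$.*

(a) *The rings $A/I$ and $A/J$ have the same Goldie rank.*

(b) *If $\operatorname{GK.dim}A<\infty$, then*
$$\operatorname{ht}(P/J)=\operatorname{GK.dim}(A/J)-\operatorname{GK.dim}(A/P).$$

**Proof:** (a) A skew Laurent extension of a prime noetherian ring has the same Goldie rank as its coefficient ring. Apply Theorem 2.6(d) along a path from $I$.

(b) For primes $P'\subsetneq P''$, we have $\operatorname{GK.dim}(A/P')\ge\operatorname{GK.dim}(A/P'')+1$ by [14, Proposition 3.15]. It therefore suffices to find a chain of primes from $P$ to $J$ along which the dimension rises by at most one at each step.

Let $H_j$ be the product of the first $j$ factors of $H$, and set $P_j=(P:H_j)$. These ideals are prime, with $P_0=P$ and $P_r=I$. The grading given by the $j$th factor embeds $A/P_j$ in $(A/P_{j-1})[u^{\pm1}]$, so the dimension rises by at most one.

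Continue along a path from $I$. For an $H$-prime $M$, the map $\psi$ embeds $A/D_s(M)$ in $(A/M)[t^{\pm1};\sigma]$. Since $\sigma$ is diagonalizable, the latter ring has dimension $\operatorname{GK.dim}(A/M)+1$. $\blacksquare$

To follow the centers along a path, we must also keep track of certain normal elements. For $\mu\in X$ and $h\in H$, set
$$Z_I(\mu,h)=\{z\in(Q_I)_\mu\mid za=h(a)z\text{ for all }a\in Q_I\}.$$
Nonzero elements of these spaces are units, because $Q_I$ is $H$-simple. Note that $Z_I(0,1)=C_I$.

**Lemma 4.2.** *Let $\delta$ be a root operator, and suppose that $J=D(I)\ne I$. Identify $Q_J$ with $Q(Q_I[t^{\pm1};\sigma])$. If $\alpha(h)\mu(\sigma)=\eta^n$ for an integer $n$, then*
$$Z_J(\mu,h)=Z_I(\mu-n\alpha,\,h\sigma^{-n})\,t^n.$$
*If there is no such $n$, then $Z_J(\mu,h)=0$. In particular, $C_J=C_I$.*

**Proof:** The ring $B=Q_I[t^{\pm1};\sigma]$ is $H$-simple by Observation 1.6. If $z\in Z_J(\mu,h)$, then $\{b\in B\mid bz\in B\}$ is a nonzero $H$-ideal of $B$. Hence $z\in B$.

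Now let $z=\sum z_nt^n$ be any element of $B_\mu$. The equation $zt=h(t)z$ says that $z_n=0$ unless $\alpha(h)\mu(\sigma)\eta^{-n}=1$, and at most one $n$ satisfies this condition. For that $n$, the equations $za=h(a)z$ with $a\in Q_I$ say that $z_n\in Z_I(\mu-n\alpha,h\sigma^{-n})$. $\blacksquare$

Recall that a prime $P$ is *rational* if $Z(\operatorname{Fract}A/P)$ is algebraic over $\mathbf k$. The *Dixmier–Moeglin equivalence* states that the rational, primitive and locally closed primes coincide.

**Theorem 4.3.** *Suppose that $A$ satisfies the Nullstellensatz over $\mathbf k$. Suppose also that each invariant prime $J$ for which $C_J$ is algebraic over $\mathbf k$ is locally closed in the space of invariant primes. Then $A$ satisfies the Dixmier–Moeglin equivalence.*

*In particular, if $A$ satisfies the Nullstellensatz and has finitely many invariant primes, then it has finitely many $H$-primes, it satisfies the Dixmier–Moeglin equivalence, and its primitive ideals are the primes maximal in their strata.*

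**Proof:** Under the Nullstellensatz, locally closed primes are primitive and primitive ideals are rational [2, II.7.15]. Let $P$ be rational, with $I=(P:H)$ and core $J$. The domain $Z(Q_I)/(PQ_I\cap Z(Q_I))$ embeds in $Z(\operatorname{Fract}A/P)$, so it is a field algebraic over $\mathbf k$. Thus $P$ is maximal in its stratum, and $C_I$ is algebraic over $\mathbf k$. By Lemma 4.2, so is $C_J$.

By hypothesis, the intersection $J^+$ of the invariant primes properly containing $J$ is larger than $J$. Since $J^+$ is invariant, it is not contained in $P$. Let $I_1,\dots,I_k$ be the members of $\mathcal F_J$ that properly contain $I$. None of these is contained in $P$ either.

If $P'\supsetneq P$ is prime, then $(P':H)\supsetneq I$, so $P'$ contains $J^+$ or some $I_j$. Hence $J^+I_1\cdots I_k$ lies in every such $P'$ but not in $P$. Therefore $P$ is locally closed.

If there are finitely many invariant primes, then there are finitely many $H$-primes, because each $\mathcal F_J$ is finite. The description of the primitive ideals is then [2, Theorem II.8.4]. $\blacksquare$

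**Definition 4.4.** Let $A$ be a $U$-algebra and $I$ an $H$-prime. The pairs $(\mu,\nu)$, with $\mu\in X$ and $\nu$ in the root lattice, for which $Z_I(\mu,q^\nu)\ne0$ form a group. Let
$$L(I)\subseteq X_{\mathbb Q}\oplus X_{\mathbb Q}$$
be the rational span of the corresponding vectors $(\nu+\mu,\nu-\mu)$. The group $\mathbf W$ acts componentwise on $X_{\mathbb Q}\oplus X_{\mathbb Q}$.

**Theorem 4.5.** *Let $A$ be a $U$-algebra, and let $w$ be a label of $I\in\mathcal F_J$. Then $L(I)=w^{-1}L(J)$. The stratum $\operatorname{spec}_IA$ is homeomorphic to the spectrum of a Laurent polynomial ring over $C_J$ in*
$$\dim\bigl(w^{-1}L(J)\cap\{(\mu,-\mu)\mid\mu\in X_{\mathbb Q}\}\bigr)$$
*indeterminates.*

**Proof:** Consider one step $M\supsetneq D_s(M)$ of a path, and apply Lemma 4.2 with $h=q^\nu$.

If $s=(s_i,1)$, then $n=(\nu+\mu,\alpha_i)/(\alpha_i,\alpha_i)$, and the pair $(\mu,\nu)$ for $D_s(M)$ corresponds to the pair $(\mu-n\alpha_i,\nu-n\alpha_i)$ for $M$. This applies $s_i$ to $\nu+\mu$ and fixes $\nu-\mu$.

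If $s=(1,s_i)$, then $n=(\nu-\mu,\alpha_i)/(\alpha_i,\alpha_i)$, and the pair for $M$ is $(\mu+n\alpha_i,\nu-n\alpha_i)$. This fixes $\nu+\mu$ and applies $s_i$ to $\nu-\mu$.

In each case $n$ is an integer once the pair is replaced by a suitable multiple. Hence $L(M)=sL(D_s(M))$, and so $L(I)=w^{-1}L(J)$.

The weights of $Z(Q_I)$ are the $\mu$ with $Z_I(\mu,1)\ne0$, and they correspond to the vectors with $\nu=0$. The result now follows from Observation 1.1 and the equality $C_I=C_J$. $\blacksquare$

## 5. Some Examples

We now take $\mathbf k$ to be uncountable, algebraically closed and of characteristic zero. Every noetherian algebra of countable dimension then satisfies the Nullstellensatz [2, II.7.16].

Let $G$ be the simply connected group with Lie algebra $\mathfrak g$. The Hopf algebra $\mathcal O_q(G)$ is a noetherian domain of Gelfand–Kirillov dimension $\dim G$. It is a $U$-algebra under the action $(u\cdot f)(u')=f(u'u)$.

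**Definition 5.1.** A *quantum homogeneous space* is a $U$-stable subalgebra $A$ of $\mathcal O_q(G)$ over which $\mathcal O_q(G)$ is faithfully flat on both sides.

By a theorem of Müller and Schneider [19], the invariants of a coideal subalgebra of $U$ form a quantum homogeneous space whenever that subalgebra acts semisimply on the finite dimensional $U$-modules. This includes the quantum symmetric spaces of [15].

Given a quantum homogeneous space $A$, let $\epsilon$ be the restriction of the counit, and set $I_0=(\ker\epsilon:H)$. Let $\Lambda$ be the group generated by the weights $\mu$ with $\epsilon(A_\mu)\ne0$. Finally, let $\theta$ be the involution of $X_{\mathbb Q}$ which is $-1$ on $\Lambda$ and $1$ on $\Lambda^\perp$.

**Theorem 5.2.** *Let $A$ be a quantum homogeneous space.*

(a) *$A$ is noetherian and has at most $|W|^2$ $H$-primes. They are all completely prime, and they form a catenary poset ordered as in Theorem 3.6(b).*

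(b) *Every prime $P$ satisfies $\operatorname{ht}P+\operatorname{GK.dim}(A/P)=\operatorname{GK.dim}A$.*

(c) *$A$ satisfies the Dixmier–Moeglin equivalence.*

(d) *Let $(u_0,v_0)$ be a label of $I_0$, and let $(u,v)$ be a label of an $H$-prime $I$. The primitive ideals in $\operatorname{spec}_IA$ form a space homeomorphic to $(\mathbf k^\times)^d$, where*
$$d=\dim\ker\,(u^{-1}u_0+v^{-1}v_0\theta).$$

**Proof:** Faithful flatness shows that $A$ is noetherian. If $J$ is a nonzero $U$-stable ideal of $A$, then $J\mathcal O_q(G)$ is a nonzero Hopf submodule of $\mathcal O_q(G)$, so it is all of $\mathcal O_q(G)$. Faithful flatness then gives $J=A$. Thus every prime has core $0$, and (a), (b) and (c) follow from Theorems 3.6, 4.1 and 4.3.

The ideal $I_0$ is the kernel of the map $A\to\mathbf k[X]$ that sends $a\in A_\mu$ to $\epsilon(a)e^\mu$. Hence $Q_{I_0}=\mathbf k[\Lambda]$ and $C_{I_0}=\mathbf k$. Moreover, $Z_{I_0}(\mu,q^\nu)\ne0$ exactly when $\mu\in\Lambda$ and $\nu\in\Lambda^\perp$. Therefore $L(I_0)=\{(\lambda,\theta\lambda)\mid\lambda\in X_{\mathbb Q}\}$, and Theorem 4.5 gives
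$$L(I)=\{(u^{-1}u_0\lambda,\;v^{-1}v_0\theta\lambda)\mid\lambda\in X_{\mathbb Q}\}.$$
Part (d) now follows from Theorems 4.3 and 4.5. $\blacksquare$

**Example 5.3.** The bound $|W|^2$ is attained by $A=\mathcal O_q(G)$, where we recover Joseph's classification [11]. Here $\Lambda=X$, and Theorem 4.1(b) together with its proof gives
$$\operatorname{rk}I_0=\dim G-\operatorname{rank}G=\ell(\mathbf w_0).$$
Hence $\mathbf w_0$ is the only label of $I_0$, and each of its reduced words gives a path. It follows that $\mathbf w_0w^{-1}$ is the only label of $I_w=D_w(I_0)$.

Thus the $|W|^2$ ideals $I_w$ are distinct, and they are all the $H$-primes. By Theorem 3.6(b), $I_w\subseteq I_{w'}$ if and only if $w\ge w'$. Since $\theta=-1$, the stratum of $I_{(x,y)}$ has dimension $\dim\ker(x-y)$.

**Definition 5.4.** A *quantum spherical variety* is a $U$-algebra which is a domain, which is multiplicity free as a $U$-module, and whose monoid of highest weights is finitely generated.

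**Theorem 5.5.** *A quantum spherical variety $A$ has finitely many $H$-primes and satisfies the Dixmier–Moeglin equivalence. Its primitive ideals are the primes maximal in their strata.*

**Proof:** Products of highest weight vectors are nonzero, so $A$ is generated by a finite dimensional submodule $V$. The highest weights in $V^m$ have size $O(m)$ and occur only once. By Weyl's dimension formula, $\operatorname{GK.dim}A<\infty$. Hence every chain of primes is finite.

A $U$-stable ideal is determined by its set of highest weights, and this set is an ideal of the monoid of highest weights. Choosing generators of the monoid, we obtain an order embedding of the $U$-stable ideals into the monomial ideals of a polynomial ring. By Maclagan's theorem [18], there is no infinite antichain of such monomial ideals.

The poset of $U$-stable primes therefore has no infinite chain and no infinite antichain, so it is finite. Now apply Theorem 4.3. $\blacksquare$

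**Example 5.6.** The quantum symplectic space of [4] and [10, Example 1.3] is a quantum spherical variety for $\mathfrak{sp}_{2n}$, with the simple module of highest weight $m\omega_1$ in degree $m$. Its only $U$-stable primes are $0$ and the augmentation ideal. Thus the ideals generated by Horton's admissible sets, other than the augmentation ideal, all lie in $\mathcal F_0$. Each of them has a label in $W\times W$ whose length is its height.

For $n=1$, this algebra is a quantum plane with generators $x,y$, where $E(y)=x$ and $F(x)=y$. Writing $s$ for the simple reflection, we find the following labels:

- $0$ has the label $(1,1)$.
- $\langle y\rangle$ has the label $(s,1)$.
- $\langle x\rangle$ has the label $(1,s)$.

The element $(s,s)$ labels no ideal, and the remaining $H$-prime $\langle x,y\rangle$ is its own core.
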